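# Electroweak Metastability in Extended Scalar Sectors at Two Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

For the measured Higgs and top masses, the electroweak vacuum of the Standard Model is metastable. Scalar dark matter protected by a $Z_2$ symmetry changes its lifetime. The fluctuations of such scalars about the bounce have so far been included at one loop. In this work their complete two-loop contribution to the decay rate is derived, for any number of $Z_2$-odd scalars in any representation of the gauge group. The result is exact in the ratios of the portal, gauge and top Yukawa couplings to the Higgs quartic coupling. It consists of digamma functions and two one-dimensional integrals, and for a real singlet the integrals drop out. Explicit expressions are given for the singlet, inert doublet and inert triplet models.

## 1 Introduction

In the Standard Model (SM) the Higgs quartic coupling $\lambda$ turns negative below the Planck scale, and the electroweak (EW) vacuum can decay by tunneling [2]. Khan [1] studied how a real singlet (SM+$S$), an inert doublet (IDM) or an inert triplet (ITM) changes this picture. The tunneling probability was estimated there from the action $8\pi^2/(3|\lambda_{\rm eff}|)$, with the new scalars included in the effective potential at one loop. The bounce is not a constant field, so this estimate already misses finite one-loop terms.

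The full one-loop rate is known for the SM [3–6], and for extra scalars coupled to the Higgs [5]. The leading-order bounce of a general multi-scalar quartic potential was identified in Ref. [7]. At two loops, the closest work is the calculation of the top–gluon graph by Abu-Ajamieh [8]. That graph involves neither new scalars nor the zero modes and the quantum shift of the bounce. The first correction to the instanton asymptotics of the $O(N)$ model, which has one coupling and no gauge fields, was studied in Refs. [9]. Scalar two-loop vacuum integrals on the sphere were obtained in Refs. [10].

In this work all two-loop terms of the decay rate that involve the new scalars are calculated. To my knowledge they have not been given before, even for the singlet. Three established tools are used: the conformal map of the bounce to a sphere [11, 4], the subtraction of subdivergences within each graph [12], and position-dependent couplings [13].

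The models and the propagators are set up in Section 2, and the graphs are evaluated in Section 3. Section 4 contains the main result, eqn. (19), and its application to the three models. Section 5 is a summary. The integrals are worked out in the appendices.

## 2 Extended scalar sectors and the bounce

### 2.1 Scalar potential

Let $\chi_i$ be real $Z_2$-odd scalars, with all SM fields even. Dimensionful parameters are neglected at the scale of the bounce, and only the top Yukawa coupling is kept. For $\Phi=(0,h/\sqrt2)^T$,

$$V=\frac\lambda4h^4+\frac12\sum_ik_ih^2\chi_i^2+\frac1{4!}\lambda_{ijkl}\chi_i\chi_j\chi_k\chi_l,\qquad\lambda<0. \tag{1}$$

The covariant derivative is $\partial\chi+A^AT^A\chi$. The real antisymmetric matrices $T^A$ include the gauge couplings, and $A$ runs over mass eigenstates, with the $W$ counted twice. Let $t^\alpha$ be the real $SU(2)_L$ generators, normalized to act as $i$ times the Pauli matrices on a doublet. The result depends on

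$$a=\frac{|\lambda|}{16\pi^2},\quad x_i=\frac{2k_i}{|\lambda|},\quad x_t=\frac{y_t^2}{|\lambda|},\quad z_W=\frac{g_2^2}{2|\lambda|},\quad z_Z=\frac{g_1^2+g_2^2}{2|\lambda|},$$

$$\theta^A_{ij}=\frac{(T^A_{ij})^2}{|\lambda|},\qquad w_{ij}=\sum_\alpha(t^\alpha_{ij})^2, \tag{2}$$

and $z_A=0$ for the photon and the gluons.

It is assumed that $x_i>-2$ and that the last term of eqn. (1) is non-negative. Then $V\ge\frac\lambda4(h^2+\chi^2)^2$. The Higgs axis is therefore the steepest direction, and it carries the bounce of least action [7].

### 2.2 The bounce on the sphere

The bounce of size $R$ is $h=\sqrt{8/|\lambda|}\,R/(R^2+r^2)$. The decay rate per unit volume is

$$\Gamma_{\rm EW}=\int\frac{dR}{R^5}\,e^{-B_0-B_1-B_2-\cdots},\qquad B_0=\frac{8\pi^2}{3|\lambda|}=\frac1{6a}. \tag{3}$$

Write $B_k=B_k^{\rm SM}+\Delta B_k$, where $B_k^{\rm SM}$ is the same function of the couplings as in the SM. The aim is to find $\Delta B_2$.

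The dimension is $d=2n=4-2\epsilon$. Stereographic projection with the factor $\Omega=2R/(R^2+r^2)$ maps flat space to the unit sphere. There the scalar kinetic operator is $L=-\nabla^2+n(n-1)$, and the bounce is the constant $h^2=2/|\lambda|$. The squared masses are $x_i$, $x_t$ and $z_A$, together with $x_h=-6$ for the Higgs and $x_G=-2$ for the three Goldstone bosons.

The map is exact if every bare quartic coupling, $y_t^2$ and $g^2$ is multiplied by $\Omega^{-2\epsilon}$. All $\overline{\rm MS}$ couplings will be taken at

$$\mu_R=\frac2R\,e^{-\gamma_E-5/6}. \tag{4}$$

The theory on the sphere then has the $\overline{\rm MS}$ scale $e^{-\gamma_E}$, and its bare couplings carry the factor $e^{-2\epsilon\sigma}$, where

$$\sigma=\ln v+\tfrac56,\qquad v=\frac{R^2}{R^2+r^2}.$$

Averages over $S^4$, which has volume $16\pi^2/6$, are taken with the weight $6v(1-v)\,dv$. Hence

$$\langle\sigma\rangle=0,\qquad\langle\sigma^2\rangle=\frac{13}{36},\qquad\langle(\nabla\sigma)^2\rangle=2.$$

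The eigenvalues of $L$ on $S^4$ are $\omega_\ell=(\ell+1)(\ell+2)$. From $\nabla^2\sigma=1/v-3$ and $L(1/v)=0$ away from $v=0$, level $\ell\ge1$ contributes $\sigma_\ell^2=6(2\ell+3)/[\omega_\ell(\omega_\ell-2)^2]$ to $\langle\sigma^2\rangle$. Partial fractions give

$$\sum_{\ell\ge2}\sigma_\ell^2=\frac7{144},\qquad\sum_{\ell\ge2}\frac{\sigma_\ell^2}{\omega_\ell-6}=\frac{19}{2880}. \tag{5}$$

### 2.3 Zero modes

Landau gauge is imposed on the sphere. For constant $h$ the gauge and Goldstone bosons then do not mix.

The constant mode of $\Phi$ is written in polar coordinates with modulus $h_0$. This removes the constant Goldstone modes and gives a factor $h_0^3$. Let $\eta$ be the remaining fluctuation along the direction of the constant mode, and let $\xi_m$, $m=1,\dots,5$, be the embedding coordinates. The position and size of the bounce are defined by $\langle\xi_m\eta\rangle=0$, which removes the $\ell=1$ modes of $\eta$.

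Up to a rotation, a change of position or size acts as $\delta_{m'}\Phi=\nabla\xi_{m'}\cdot\nabla\Phi-\xi_{m'}\Phi$. Integration by parts gives

$$\delta_{m'}\langle\xi_m\eta\rangle=-\tfrac15h_0\delta_{mm'}+4\big\langle(\xi_m\xi_{m'}-\tfrac15\delta_{mm'})\eta\big\rangle+\cdots.$$

The omitted terms, including the effect of restoring Landau gauge, are quadratic in the SM fluctuations. The displayed linear term is traceless. The total Jacobian is thus proportional to $h_0^8(1+\text{quadratic terms})$, and the quadratic terms contribute only to $B_2^{\rm SM}$.

The fluctuation of $h_0$ is the negative mode, with eigenvalue $-4$. On the steepest-descent contour it obeys the usual Wick rules, so it is kept in the Higgs propagator.

### 2.4 Propagators

For two points at geodesic distance $\vartheta$, define

$$u=\sin^2(\vartheta/2),\qquad p=u(1-u),\qquad c=1-2u.$$

Then $\nabla^2=p\,\partial_u^2+nc\,\partial_u$. The propagator of $L+x$ is written as $\mathcal G_x(u)/16\pi^2$, and the volume element is $16\pi^2p^{\,n-1}du/(n-1)$. These normalizations implement the scale $e^{-\gamma_E}$. The field equation gives

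$$\mathcal G_x=u^{\epsilon-1}\sum_{k\ge0}a_ku^k+\mathcal J_x\sum_{k\ge0}b_ku^k,\qquad a_0=b_0=1,$$

$$\frac{a_{k+1}}{a_k}=\frac{k(k+1)+x}{(k+1)(k+\epsilon)},\qquad\frac{b_{k+1}}{b_k}=\frac{(k+n)(k+n-1)+x}{(k+1)(k+n)}. \tag{6}$$

With $x=-\nu(\nu+1)$, regularity at $u=1$ fixes

$$\mathcal J_x=\frac{\Gamma(1-n)\Gamma(n+\nu)\Gamma(n-1-\nu)}{\Gamma(n-1)\Gamma(1+\nu)\Gamma(-\nu)}=-\frac x\epsilon+J_x+O(\epsilon),$$

$$J_x=x(\Psi_x-1),\qquad\Psi_x=\psi(1-\nu)+\psi(2+\nu)+2\gamma_E. \tag{7}$$

In four dimensions,

$$\mathcal G_x=\Gamma(1-\nu)\Gamma(2+\nu)\,{}_2F_1(1-\nu,2+\nu;2;1-u)=\frac1u+x\ln u+J_x+\cdots. \tag{8}$$

The one-loop term, known from Ref. [5], is $\Delta B_1=\frac1{12}\sum_i\int_0^{x_i}J_x\,dx$.

For $u>0$, the Higgs and Goldstone propagators without zero modes solve $(L-6)\mathcal G_h=-30c$ and $(L-2)\mathcal G_G=-6$. They are orthogonal to $c$ and to $1$ respectively. Therefore

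$$\mathcal G_h=\frac1u-6(1+c\ln u)-\frac{56}5c,\qquad\mathcal G_G=\frac1u-2\ln u-\frac{14}3, \tag{9}$$

with $J_h=-86/5$ and $J_G=-14/3$.

The transverse vector modes [14] have eigenvalues $(\ell+1)(\ell+d-2)$. These exceed the eigenvalues of $L$ by $\delta=\epsilon(1-\epsilon)$. Their multiplicity is the scalar one times $(d-1)\ell(\ell+d-1)/[(\ell+1)(\ell+d-2)]$. The geodesic component of the projector on level $\ell$ is proportional to the derivative of the scalar zonal harmonic.

Let $\mathcal D_z/16\pi^2$ be the geodesic component of the vector propagator, and $\mathcal A_z/16\pi^2$ its trace at coincident points. Partial fractions in the mode sums give

$$\mathcal D_z=\frac{d-1}{2z}\big(\mathcal G'_{z+\delta}-\mathcal G'_\delta\big),$$

$$\mathcal A_z=(d-1)\Big[\mathcal J_{z+\delta}+\frac{d-2}z(\mathcal J_{z+\delta}-\mathcal J_\delta)\Big]=-\frac{3(z+2)}\epsilon+E_z+9+O(\epsilon), \tag{10}$$

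where $E_z=(z+2)(3\Psi_z-1)-6$. The case $z=0$ is understood as a limit.

## 3 Two-loop corrections

The two-loop term is the sum of the one-particle-irreducible (1PI) graphs and the shift of the bounce by the one-loop tadpole. The 1PI graphs that depend on $\chi$ are:

- the figure-eight graphs $\chi\chi$, $\chi h$, $\chi G$ and $\chi A$;
- the sunset graphs $\chi\chi h$, $\chi\chi G$ and $\chi\chi A$;
- the corresponding counterterm graphs.

### 3.1 One-loop divergences

Let $\phi=(\Phi,\chi)$, and write the gauge kinetic term as $\frac14\hat g^{-2}F^2$, with $\hat g=e^{-\epsilon\sigma}$. The pole of the one-loop action is $\mathcal P/(16\pi^2\epsilon)$, where

$$\begin{aligned}\mathcal P=\int\Big\{&-\tfrac14{\rm tr}(V'')^2+3(M_tLM_t+M_t^4)-\tfrac34\hat g^4\,{\rm tr}M_V^4+\tfrac1{24}T^A_{ij}T^B_{ij}F^AF^B\\&-\tfrac32\sum_A\big[\hat g^2(T^A\phi)\cdot L(T^A\phi)+2(\nabla\hat g)^2|T^A\phi|^2\big]\Big\}.\end{aligned} \tag{11}$$

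Terms in $F^2$ that come from SM loops are omitted. The quantities $V''$ and $M_t$ contain the position-dependent couplings.

For constant $\hat g$ this is the standard Landau-gauge result. The gradient terms are local, and they are fixed by taking $\phi$ constant in flat space, where only $\frac12|T^A\phi|^2\langle A^2\rangle$ contributes. Put $\hat g^{-2}=1+\varrho$, with $\varrho$ of momentum $q$, and let $k'=k+q$. The first and second orders of $\langle A^2\rangle$ are

$$-\varrho\,(d-1)\int_k\frac{k\cdot k'}{k^2k'^2},\qquad|\varrho|^2\int_k\frac{(d-2)(k\cdot k')^2+k^2k'^2}{k^4k'^2}.$$

Their ultraviolet poles are $\frac32q^2\varrho$ and $-\frac32q^2|\varrho|^2$, in units of $1/(16\pi^2\epsilon)$. These give eqn. (11).

### 3.2 Shift of the bounce

Each term of $\mathcal P$ carries one more factor $e^{-2\epsilon\sigma}$ than its counterterm. The one-loop action therefore contains the finite term

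$$\int\sigma\Big[\tfrac14(\beta_\lambda-4\gamma\lambda)h^4-\gamma\,hLh\Big],$$

where $\gamma=a\hat\gamma$ and $\beta_\lambda=a|\lambda|\big[\frac12(48+X+\Xi)-4\hat\gamma\big]$. Here and below,

$$X=\sum_ix_i^2,\quad Y=\sum_ix_iJ_{x_i},\quad\Xi=3\sum_Az_A^2-12x_t^2,\quad\hat\gamma=3x_t-\frac32\sum_Az_A. \tag{12}$$

Varying $h$ and using $\lambda h^2=-2$, one finds the source for the Higgs field,

$$j=\frac{6\,\tau_{\rm tot}}{16\pi^2h}+\beta_\lambda h^3\sigma-\gamma h(L-6)\sigma.$$

The number $\tau_{\rm tot}$ is $h\,\partial_h$ of the one-loop action at $\sigma=0$. A real scalar contributes $xJ_x/6$ to it, and the Jacobian contributes $-8$. By eqn. (9),

$$\tau_{\rm tot}=\frac Y6+\frac{208}{15}+\tau,$$

where $\tau$ comes from the top quark and the gauge bosons.

The condensate of a Dirac fermion on the sphere is [15]

$$16\pi^2\langle\bar\psi\psi\rangle=-4M\,\frac{\Gamma(1-n)}{\Gamma(n-1)}\left|\frac{\Gamma(n+iM)}{\Gamma(1+iM)}\right|^2.$$

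Take this and eqn. (10), and add the counterterms of eqn. (11), with $L=n(n-1)$ on constants. The result is

$$\tau=3x_t-2x_t(1+x_t)\big[2\,{\rm Re}\,\psi(2+i\sqrt{x_t})+2\gamma_E-1\big]+\frac16\sum_Az_AE_{z_A}. \tag{13}$$

The shift changes the action by $-\frac12\int j(L-6)^{-1}j$, with $\ell=1$ omitted. The constant mode gives $\frac38a\,\tau_{\rm tot}^2$, and the other modes are summed by eqn. (5). The part that depends on $\chi$ is

$$\frac{\Delta B_2^{\rm shift}}a=\frac{Y(Y+12\tau)}{96}+\frac{26}{15}Y+X\Big[\frac{73\hat\gamma}{2160}-\frac{19(X+2\Xi+96)}{17280}\Big]. \tag{14}$$

### 3.3 Running of the couplings across the bounce

The 1PI graphs are evaluated at constant $h$. By rotational invariance, their terms linear in $\sigma$ are proportional to $\langle\sigma\rangle=0$. Terms of second order carry $\epsilon^2$ and survive only against double poles, which are local. Higher orders vanish.

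Let $\mathcal P'$ be the variation of $\mathcal P$ with respect to the action. The double poles of the two-loop graphs, the counterterm graphs and the overall counterterm are $\frac12\mathcal P'\mathcal P$, $-\mathcal P'\mathcal P$ and $\frac12\mathcal P'\mathcal P$ respectively. In terms without gradients they combine into

$$e^{-4\epsilon\sigma}-2e^{-2\epsilon\sigma}+1\simeq4\epsilon^2\sigma^2.$$

This gives the following rule. *If a graph and its counterterm graphs leave $D/\epsilon^2$ at $\sigma=0$, add $-4\langle\sigma^2\rangle D=-\frac{13}9D$.*

The term $(\nabla\hat g)^2$ of eqn. (11) gives two further contributions. Write $T^2=(T^A_{ij})^2$.

- It shifts the squared mass of $\chi_i$ by $-6T^2(\nabla\hat g)^2$. Inserted in $-x_i^2/4$, this gives $\frac32T^2x_i(\nabla\sigma)^2$ from the two-loop graph. The counterterms contain no gradients and add nothing.
- For the Higgs it reads $-3z_A(\nabla\hat g)^2$. The $\chi$ loop shifts $\hat g^{-2}$ by $T^2/6$, while its counterterm is proportional to $\hat g^{-2}T^2/6$. The two graphs give $(\frac34-\frac12)T^2z_A(\nabla\sigma)^2$.

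With $\langle(\nabla\sigma)^2\rangle=2$, the sum of these is

$$\frac a6\sum_{A,i,j}\theta^A_{ij}\,\frac{3(x_i+x_j)+z_A}2. \tag{15}$$

### 3.4 Diagrams with scalar lines

The mass matrix $M^2$ of $\chi$ scales as $|\Phi|^2$. It becomes $e^{\vartheta\cdot t}M^2e^{-\vartheta\cdot t}$ when $\Phi$ is rotated by the angles $\vartheta^\alpha$. Expanding in the Goldstone fields, labelled by $\alpha$, gives

$$V_{hii}^2=2|\lambda|x_i^2,\qquad V_{hhii}=|\lambda|x_i,\qquad V_{\alpha ij}^2=\tfrac12|\lambda|(x_i-x_j)^2(t^\alpha_{ij})^2,$$

$$\sum_\alpha V_{\alpha\alpha ii}=|\lambda|\Big[3x_i-\sum_jw_{ij}(x_i-x_j)\Big]. \tag{16}$$

With its counterterm graphs, a figure-eight graph is proportional to

$$(\mathcal J_1+x_1/\epsilon)(\mathcal J_2+x_2/\epsilon)-x_1x_2/\epsilon^2.$$

The renormalized sunset $\hat I$ is calculated in Appendix A, and its double pole is $(x_1+x_2+x_3)/2\epsilon^2$. After the rule of Section 3.3 is applied, the scalar graphs sum to

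$$\frac a{6|\lambda|}\Big[\frac18V_{IIKK}\Big(J_IJ_K+\frac{13}9x_Ix_K\Big)-\frac1{12}V_{IKN}^2\Big(\hat I_{IKN}-\frac{13}{18}(x_I+x_K+x_N)\Big)\Big]. \tag{17}$$

Capital indices run over all scalars, and only terms that contain $\chi$ are kept.

### 3.5 Diagrams with a gauge boson

The graphs $\chi A$ and $\chi\chi A$ give

$$\frac a6\sum_{A,i,j}\theta^A_{ij}\,U(x_i,x_j,z_A), \tag{18}$$

with $U$ calculated in Appendix B. Applying the rule of Section 3.3 and adding eqn. (15) turns $U$ into the function $\mathcal V$ of eqn. (22). Its value at zero masses is subtracted, because the rate is normalized to the false vacuum.

## 4 Tunneling probability and metastability

### 4.1 General scalar sector

Insert eqns. (16), (A.4) and (A.5) in eqn. (17), and add eqns. (14) and (18). This gives the main result:

$$\boxed{\begin{aligned}\frac{\Delta B_2}a={}&\sum_if(x_i)+\frac1{48}\sum_{i,j}\Big[\frac{\lambda_{iijj}}{|\lambda|}\Big(J_{x_i}J_{x_j}+\frac{13}9x_ix_j\Big)+w_{ij}\,g(x_i,x_j)\Big]\\&+\frac16\sum_{A,i,j}\theta^A_{ij}\,\mathcal V(x_i,x_j,z_A)+\frac{Y(Y+12\tau)}{96}+X\Big[\frac{73\hat\gamma}{2160}-\frac{19(X+2\Xi)}{17280}\Big].\end{aligned}} \tag{19}$$

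All couplings are $\overline{\rm MS}$ couplings at the scale (4). The quantities $X,Y,\Xi,\hat\gamma,\tau$ are those of eqns. (12) and (13).

With $S=x+y$, $Q=x^2+y^2$ and $\Delta=x-y$, the three functions are

$$f(x)=\frac{x^2}{12}\Big[(x+3)\Psi_x^2-(4x+7)\Psi_x+\frac{58}9x-\frac{463}{60}\Big], \tag{20}$$

$$\begin{aligned}g(x,y)={}&-(\Delta^2+2S)\,\mathcal K-4xy\Psi_x\Psi_y+(2S+2-\Delta^2)(J_x+J_y)\\&-2S+\frac{\Delta^2(44S+43)}{36},\qquad\mathcal K={\rm fp}\!\int_0^1(1-u)\,\mathcal G_x\mathcal G_y\,du,\end{aligned} \tag{21}$$

$$\begin{aligned}\mathcal V(x,y,z)={}&-\frac3{2z}\,{\rm fp}\!\int_0^1p^2\,\mathcal G_x'\mathcal G_y'\Big(\mathcal G_z'+\frac1{u^2}\Big)du+\frac{E_z}4\Big[J_x+J_y+\frac S2+\frac{z-6}{18}\Big]\\&-\frac{(x+2)J_x+(y+2)J_y}8-\frac{23Q+12xy-17zS+15z^2-84S-25z+44}{48}.\end{aligned} \tag{22}$$

The propagators here are those of eqn. (8). The finite part ${\rm fp}\int_0^1$ is the constant term in the expansion of $\int_{u_0}^1$ in powers of $u_0$ and $\ln u_0$. One has $g(x,x)=0$ and $\mathcal V(0,0,0)=0$.

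The tunneling probability of Ref. [1] is now replaced by $\mathcal P_0=0.15\,\Gamma_{\rm EW}/H_0^4$, where $H_0$ is the Hubble rate. Two cases arise for the couplings at the dominant $\mu_R$:

- If all $x_i>-2$ and the inert self-interaction is non-negative, eqn. (19) applies. The vacuum is metastable for $\mathcal P_0<1$. This range includes the small negative portal couplings that were discarded in Ref. [1].
- If some $x_i<-2$, the constant mode of $\chi_i$ is a second negative mode. The bounce then leaves the Higgs axis, and eqn. (19) does not apply.

### 4.2 Singlet scalar extension of SM

For $V\supset\frac\kappa2|\Phi|^2S^2+\frac{\lambda_S}{4!}S^4$ one has $x=\kappa/|\lambda|$ and $w=\theta=0$. No integral remains:

$$\frac{\Delta B_2}a=f(x)+\frac{\lambda_S}{48|\lambda|}\Big(J_x^2+\frac{13}9x^2\Big)+\frac{xJ_x(xJ_x+12\tau)}{96}+x^2\Big[\frac{73\hat\gamma}{2160}-\frac{19(x^2+2\Xi)}{17280}\Big].$$

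### 4.3 Doublet scalar extension of SM

In the notation of Ref. [1], $\lambda=\lambda_1$ and $\lambda_{L,S}=\frac12(\lambda_3+\lambda_4\pm\lambda_5)$. The four real fields have

$$x_H=\frac{2\lambda_L}{|\lambda|},\qquad x_A=\frac{2\lambda_S}{|\lambda|},\qquad x_\pm=\frac{\lambda_3}{|\lambda|}\ \ (\text{twice}).$$

Also $\lambda_{iijj}=2\lambda_2(1+2\delta_{ij})$, and $w_{ij}=1$ for $i\ne j$. The sums in eqn. (19) are

$$\sum w\,g=2g(x_H,x_A)+4g(x_H,x_\pm)+4g(x_A,x_\pm),$$

$$\begin{aligned}\sum\theta\,\mathcal V={}&2z_W\big[\mathcal V(x_H,x_\pm,z_W)+\mathcal V(x_A,x_\pm,z_W)\big]+4z_Ws_W^2\,\mathcal V(x_\pm,x_\pm,0)\\&+z_Z\big[\mathcal V(x_H,x_A,z_Z)+(c_W^2-s_W^2)^2\,\mathcal V(x_\pm,x_\pm,z_Z)\big].\end{aligned}$$

### 4.4 Triplet ($Y=0$) scalar extension of SM

For $V\supset\frac{\lambda_3}4h^2\chi^2+\frac{\lambda_2}4(\chi^2)^2$, all three fields have $x=\lambda_3/|\lambda|$, so the function $g$ drops out. Here $\sum_{i,j}\lambda_{iijj}=30\lambda_2$, and

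$$\sum\theta\,\mathcal V=8z_W\mathcal V(x,x,z_W)+4z_W\big[c_W^2\,\mathcal V(x,x,z_Z)+s_W^2\,\mathcal V(x,x,0)\big].$$

### 4.5 Analytical checks

1. **Divergences.** All poles proportional to $\Psi$ cancel between the graphs and the counterterm graphs. The kinetic pole $11/(24\epsilon)$ of Appendix B reproduces the scalar-loop term $\frac{11}{12}g^4C_2S_2$ of the two-loop anomalous dimension [16].

2. **A term that must vanish.** The term of first order in both the portal coupling and $g^2$ is proportional to $\langle\chi^2\rangle$ in a massless flat theory, which is zero. At the origin, $\partial_x\mathcal G_x=\ln u/(1-u)$. The derivative $\partial_x\mathcal V$ then receives $-\frac32$ from the integral, $-\frac14$ from $E_0$ and $+\frac74$ from the polynomial. The sum vanishes, which tests eqn. (15).

3. **Flat limit.** For a large squared mass $x$ or $z$, let $l$ be its logarithm plus $2\gamma_E$. The renormalized functions behave as

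$$\hat I_{hxx}\to-x(l^2-4l+5),\qquad U(x,x,0)\to\frac{x^2}4(-3l^2+14l-19),$$

$$U(0,0,z)\to z^2\Big(\frac{l^2}8-\frac{2l}3+\frac{19+\pi^2}{24}\Big).$$

   These are the corresponding functions of the flat two-loop effective potential [12].

4. **Zero modes.** Add a zero-mode term $\zeta c$ to $\mathcal G_h$ in the $\sigma$-independent graphs. The figure-eight graph, the sunset and the shift change by $a\zeta x^2$ times $\frac1{24}(\Psi_x-1)$, $\frac1{12}\Psi_x$ and $-\frac18(\Psi_x-1)$ respectively. The digamma terms cancel, as conformal invariance requires. Only the anomaly term $a\zeta x^2/12$ is left.

## 5 Summary and Conclusions

The complete two-loop effect of an arbitrary $Z_2$-odd scalar sector on the decay rate of the EW vacuum has been obtained in eqn. (19). It includes the gauge interactions of the new scalars, their interplay with top and gauge loops through the shift of the bounce, and the Jacobian of the zero modes. No derivative expansion and no expansion in ratios of couplings has been made. This goes two orders beyond the classical bounce action, and one order beyond the previously known determinant.

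The result has the following limitations:

- The term $B_2^{\rm SM}$, which does not involve the new scalars, has not been calculated here. Its top–gluon part is given in Ref. [8]. A full two-loop lifetime needs the rest, with $R$ defined as in Section 2.3. Another definition of $R$ changes the integrand of eqn. (3) by a total derivative.
- Gravity, temperature and scalar masses comparable with $1/R$ are neglected.
- The loop expansion requires $ax_i^2$, $az_A^2$ and $ax_t^2$ to be small, up to logarithms. It fails as $\lambda\to0$ at fixed other couplings, and also as $x_i\to-2$.

## Appendix A: Analytical expressions for the scalar sunsets

Near $u=0$, each $d$-dimensional integrand is a sum of terms $u^{k\epsilon+m}$ with integer $k$ and $m$. Split the integral at $u_0$ and integrate term by term below $u_0$. The total does not depend on $u_0$, so only the constant terms need be kept:

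$$\int_0^1={\rm fp}\!\int_0^1\Big|_{d=4}+\frac{C_1}\epsilon+\frac{C_2}{2\epsilon}+O(\epsilon). \tag{A.1}$$

Here $C_k$ is the coefficient of $u^{k\epsilon-1}$.

The bare sunset is $\mathcal I=\int p^{\,n-1}\mathcal G_1\mathcal G_2\mathcal G_3\,du/(n-1)$. Let $\Sigma=x_1+x_2+x_3$. Eqn. (6) gives

$$C_1=\frac{\mathcal J_1+\mathcal J_2+\mathcal J_3}{1-\epsilon},\qquad C_2=\frac\Sigma{\epsilon(1-\epsilon)}-1.$$

This also holds for $\mathcal G_h$ and $\mathcal G_G$, since removing a mode changes only the regular series.

The counterterm graphs subtract $(\mathcal J_1+\mathcal J_2+\mathcal J_3)/\epsilon$ and leave the poles $\Sigma/2\epsilon^2-(\Sigma+1)/2\epsilon$. The pole $-1/2\epsilon$ is removed by the Higgs kinetic counterterm. On the sphere that counterterm carries the factor $n(n-1)/2$, which leaves the finite term $-\frac34$. Thus

$$\hat I={\rm fp}\!\int_0^1p\,\mathcal G_1\mathcal G_2\mathcal G_3\,du+J_1+J_2+J_3-\frac\Sigma2-\frac34. \tag{A.2}$$

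The function $F_x=p\,\mathcal G_x$ obeys $F_x''=xF_x/p$ and $F_x(1)=0$. Near the origin,

$$F_x=1+u(x\ln u+J_x-1)+\cdots,\qquad F_x'=x\ln u+q_x+\cdots,\qquad q_x=x\Psi_x-1.$$

**Sunset with a Higgs line.** For any function $s(u)$, with $b=ps$,

$$\big[2bF'^2-2b'FF'+(b''-2xs)F^2\big]'=-p\,\mathcal G_x^2\big[2x(2ps'+cs)-pb'''\big].$$

For $s=1$, $1/u$ and $\ln u$, the bracket on the right equals $2xc$, $-2x/u$ and $2x(1+c\ln u)+(2x+1)c+1/u$ respectively. The boundary terms at $u=0$ then give

$$\begin{aligned}{\rm fp}\!\int p\,\mathcal G_x^2\,c&=-\Psi_x-1,\\{\rm fp}\!\int p\,\mathcal G_x^2/u&=-x\Psi_x^2+(2x+1)\Psi_x-2x-2,\\{\rm fp}\!\int p\,\mathcal G_x^2\,(1+c\ln u)&=1+\tfrac12\Psi_x^2.\end{aligned} \tag{A.3}$$

These three weights are exactly the ones that occur in $\mathcal G_h$. Hence

$$\hat I_{hxx}=-(x+3)\Psi_x^2+\Big(4x+\frac{61}5\Big)\Psi_x-5x-\frac{47}4. \tag{A.4}$$

**Sunset with a Goldstone line.** Put $P=F_xF_y$ and $W=F_x'F_y-F_xF_y'$. Then

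$$W'=\frac{\Delta P}p,\qquad P''=2F_x'F_y'+\frac{SP}p,\qquad(F_x'F_y')'=\frac{SP'-\Delta W}{2p}.$$

The first relation gives

$${\rm fp}\!\int\frac Pp=-\frac{q_x-q_y}\Delta,\qquad\Delta\,{\rm fp}\!\int\frac{P\ln u}p=-{\rm fp}\!\int\frac Wu.$$

Multiply the third relation by $1-u$, integrate by parts, and use the second. Since $\mathcal K={\rm fp}\int P/(pu)$, this gives

$$\Delta\,{\rm fp}\!\int\frac Wu=S(\mathcal K-J_x-J_y+2)+q_x+q_y+2q_xq_y.$$

With eqns. (9) and (A.2),

$$\begin{aligned}\Delta^2\hat I_{Gxy}={}&(\Delta^2+2S)\mathcal K+4xy\Psi_x\Psi_y-(2S+2-\Delta^2)(J_x+J_y)+2S\\&+\tfrac{14}3\Delta(J_x-J_y)-\Delta^2\big(\tfrac S2-\tfrac14\big).\end{aligned} \tag{A.5}$$

In eqn. (17), the term with $\frac{14}3$ cancels against the Goldstone figure-eight graph.

## Appendix B: Analytical expressions for the gauge diagrams

After an integration by parts with $\nabla\cdot A=0$, the exchange graph contains $\nabla_\mu\mathcal G_x\nabla_{\nu'}\mathcal G_y$. This selects the geodesic component of the vector propagator. Dropping field-independent terms,

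$$\begin{aligned}U={}&\tfrac14\mathcal A_z(\mathcal J_x+\mathcal J_y)-\frac1{1-\epsilon}\int_0^1p^n\,\mathcal G_x'\mathcal G_y'\mathcal D_z\,du\\&+\frac{z\mathcal A_z}{12\epsilon}+\frac3{4\epsilon}\big[(z-x)\mathcal J_x+(z-y)\mathcal J_y\big].\end{aligned}$$

The first two terms are the figure-eight and exchange graphs. The third is the $F^2$ counterterm in the gauge loop, where $\frac12\langle F^2\rangle=-z\langle A^2\rangle+{\rm const}$. The fourth is the counterterm in the $\chi$ loop, where $\langle\chi L\chi\rangle=-x\langle\chi^2\rangle$.

By eqns. (6) and (10),

$$\mathcal D_z=(\tfrac32-\epsilon)u^{\epsilon-1}(1+d_1u+d_2u^2+\cdots)+\frac{\mathcal A_z}d\Big[1+\Big(n+\frac{z+\delta}{n+1}\Big)u\Big]+\cdots,$$

up to a field-independent term of order $u$, where

$$d_1=\frac{z+2+2\delta}{2\epsilon},\qquad d_2=\frac{z^2+8z+12+\delta(3z+16+3\delta)}{6\epsilon(1+\epsilon)}.$$

For the exchange integral, including the factor $1/(1-\epsilon)$, the coefficients in eqn. (A.1) are

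$$C_1=\frac{\mathcal A_z}d\Big[\frac{(1-\epsilon)(z+\delta)}{n+1}-S\Big]-(\tfrac32-\epsilon)\Big[\Big(n-1+\frac xn\Big)\mathcal J_x+\Big(n-1+\frac yn\Big)\mathcal J_y\Big],$$

$$C_2=(\tfrac32-\epsilon)\Big[nS+\frac{xy}{1-\epsilon}-\frac{Q+2S}{2\epsilon}-\big(n(n-1)+S\big)d_1+(1-\epsilon)d_2\Big].$$

The poles that multiply $\mathcal A_z$, $\mathcal J_x$ and $\mathcal J_y$ combine with the figure-eight graph into

$$\tfrac14\Big(\mathcal A_z+\frac{3(z+2)}\epsilon\Big)\Big(\mathcal J_x+\mathcal J_y+\frac S\epsilon\Big)-\frac{3(z+2)S}{4\epsilon^2}.$$

The $O(\epsilon)$ parts of the tadpoles are therefore not needed. Expanding the remaining terms gives

$$\begin{aligned}U={}&-\frac{z^2+2z+3zS-3Q}{8\epsilon^2}+\frac{7z^2+20z-15zS-3Q-18xy}{24\epsilon}\\&-{\rm fp}\!\int_0^1p^2\,\mathcal G_x'\mathcal G_y'\mathcal D_z\,du+\frac{E_z}4\Big[J_x+J_y+\frac S2+\frac{z-6}{18}\Big]\\&-\frac{(x+2)J_x+(y+2)J_y}8+\frac{9Q-36xy-27zS-71z^2+36S-166z}{144}.\end{aligned}$$

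The poles quadratic in the masses are removed by the quartic counterterm. Those linear in $z$ are removed by the Higgs kinetic counterterm, which subtracts

$$\frac{n(n-1)}2\,z\Big(-\frac1{4\epsilon^2}+\frac{11}{24\epsilon}\Big).$$

This changes $-166z$ to $-49z$ in the last fraction.

Section 3.3 adds

$$\tfrac{13}{72}(z^2+2z+3zS-3Q)+\tfrac12(3S+z).$$

At zero masses the integral contributes $\frac34$ and the $E_0$ term contributes $\frac16$. Subtracting their sum $\frac{11}{12}$ gives eqn. (22).
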